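\documentclass[oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Levi-flat hypersurfaces and the Gauss map]
{SINGULAR LEVI-FLAT HYPERSURFACES \\ AND THE GAUSS MAP OF THE COMPLEXIFICATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brunella's resolution theorem for singular
Levi-flat real analytic hypersurfaces. The proof also shows that the
Levi foliation extends as a holomorphic web around every singular
point, dicritical or not.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a complex manifold of dimension $n$, and manifolds
are countable at infinity. A {\bf real analytic subset} is a closed set
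which is locally the zero set of a real analytic function. Such a set
$M\subset X$ is a {\bf real analytic hypersurface} when all its
irreducible components have dimension $2n-1$. We then write $M_{reg}$
for the set of points near which $M$ is a real analytic submanifold of
that dimension. We call $M$ {\bf Levi-flat} when the complex hyperplanes
$T^{\C}_xM_{reg}\subset T_xM_{reg}$ are tangent to a foliation of
$M_{reg}$, the {\bf Levi foliation} $\F_{M_{reg}}$.

By a theorem of E. Cartan \cite[\S 1.7]{BER}, near each $x\in M_{reg}$
a Levi-flat $M$ has the form
\begin{equation}\label{cartan}
M=\{\operatorname{Im}h=0\},\qquad h \text{ a holomorphic submersion.}
\end{equation}
The level sets of $h$ extend the Levi foliation to a neighbourhood of
$x$. At singular points, whose systematic study began with Burns and
Gong \cite{B-G}, there may be no such extension, even as a singular
foliation.

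\begin{example}{\rm
The parabolas $z_2=(z_1+c)^2$, $c\in{\mathbb R}$, carry the Levi
foliation of a real algebraic hypersurface in $\C^2$. This foliation
does not extend around the origin, but its leaves solve the two-valued
equation $(dz_2/dz_1)^2=4z_2$. The example comes from \cite{Bru}.}
\end{example}

Brunella proved that the extension always becomes possible on a suitable
manifold lying over $X$.

\begin{theorem}[\cite{Bru}]\label{main}
For every Levi-flat real analytic hypersurface $M\subset X$ one can find
an $n$-dimensional complex manifold $Y$, a holomorphic map
$\pi:Y\to X$, a Levi-flat real analytic hypersurface $N\subset Y$ and an
open subset $N_0\subset N$ with the following properties. The Levi
foliation $\F_{N_{reg}}$ extends to a singular holomorphic foliation
$\F$ of codimension one on $Y$, and
\begin{enumerate}
\item[(i)] $\pi$ maps $N_0$ isomorphically onto $M_{reg}$;
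\item[(ii)] $\pi:\overline{N_0}\to\overline{M_{reg}}$ is proper.
\end{enumerate}
\end{theorem}

The original proof first lifts $M_{reg}$ to the projectivised cotangent
bundle $PT^*X$. It then encloses the lift in a real analytic subset of
high codimension, complexifies that subset, and shows that a projection
of the complexification is analytic. The last step takes several
applications of Remmert's rank theorem and a connectivity argument.

Here we complexify first and lift afterwards. All the local work then
concerns one complex hypersurface $\{\rho(z,w)=0\}$. The variety we need
is written down directly, as the image of a slice of that hypersurface
under its Gauss map, and one dimension count shows that it is the right
one. The auxiliary real analytic subset, the rank theorem and the
connectivity argument all disappear.

The conclusion is also stronger, because the variety is obtained along a
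whole fibre of $PT^*X$ at once. In other words, the Levi foliation
extends locally as a {\bf web}. This answers a question left open in
\cite[\S 2]{Bru}. Shafikov and Sukhov \cite{S-S} obtained such a web when
$M$ is algebraic or the singular point is not dicritical (a point is
{\bf dicritical} if infinitely many leaves adhere to it). We have not
found the general case in the literature.

Several ingredients are borrowed. From \cite{Bru} we take the use of
$PT^*X$ and its contact form, the plan of gluing and then
desingularising, and the division into two cases by the symmetry of the
complexification. Slicing by a complex line comes from \cite{S-S}.
Dimension counts of the kind we use occur in \cite[\S 3]{Bru} and, in a
form close to ours, in Pinchuk, Shafikov and Sukhov \cite[\S 3]{PSS},
where they are applied to the projections of the complexification. Our
contribution is to apply the count to the Gauss map of the hypersurface
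itself.

\section{Gluing in the cotangent bundle}

We now state the local result and derive Theorem \ref{main} from it. The
derivation follows the outline in \cite{Bru}. We supply the details,
since $M$ need not be coherent and local equations need not match.

For $x\in M_{reg}$ and $h$ as in \eqref{cartan}, let $\Gamma_x$ be the
germ over $x$ of the graph
$$\{(z,[dh(z)])\}\subset PT^*X .$$
It is a smooth germ of dimension $n$. It does not depend on $h$, because
$\ker dh=T^{\C}M_{reg}$ along $M$, and a real hypersurface is a
uniqueness set for holomorphic maps.

\begin{proposition}\label{web}
Every point of $X$ has a neighbourhood $U$ for which there is a closed
complex analytic subset $W\subset PT^*U$, of pure dimension $n$ or empty,
containing $\Gamma_x$ for all $x\in M_{reg}\cap U$.
\end{proposition}

This is proved in Section 3. To globalise it we use three classical
facts.

\begin{enumerate}
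\item[(a)] The normalisation $W^\nu\to W$ of a complex analytic set is a
finite map. The points of $W^\nu$ are the irreducible components of the
germs of $W$ at its points \cite[Ch. VI]{Loj}.
\item[(b)] A reduced complex space which is countable at infinity is the
image of a complex manifold under a proper bimeromorphic holomorphic map,
biholomorphic over the smooth locus (Hironaka; see \cite{AHV,Wlo}).
\item[(c)] An arbitrary intersection of real analytic subsets of a
manifold is real analytic \cite[Ch. V]{Nar}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The manifold $Y$.} Cover $X$ by countably many open sets $U_i$ as
in Proposition \ref{web}, with analytic sets $W_i$. Regard each
$W_i^\nu$ as a set of germs in $PT^*X$, and let $\widehat Y$ be the
union of these sets. Over $U_i\cap U_j$, both $W_i^\nu$ and $W_j^\nu$
are open subspaces of the normalisation of $W_i\cup W_j$. So their
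complex structures agree, and two points of $\widehat Y$ over the same
point of $X$ can be separated. Thus $\widehat Y$ is a Hausdorff complex
space of pure dimension $n$, countable at infinity, with a holomorphic
map to $PT^*X$. Let $Y\to\widehat Y$ be given by (b), and let
$\pi:Y\to X$ be the composite map.

For $x\in M_{reg}$, the germ $\Gamma_x$ is a smooth point of
$\widehat Y$, so there is a unique point $s(x)\in Y$ above it. Near
$s(x)$ the manifold $Y$ is a copy of the graph of $[dh]$. Hence $\pi$ is
biholomorphic near $s(x)$, and its local inverse restricts to $s$ on
$M$. Therefore $N_0=s(M_{reg})$ satisfies (i), and the real analytic set
$\widetilde M=\pi^{-1}(M)$ coincides with $N_0$ near each point of $N_0$.

If $K\subset U_i$ is compact, then $s(M_{reg}\cap K)$ lies over the part
of $W_i^\nu$ above $K$. That part is compact, and so is its preimage in
$Y$. Since each point of $X$ has such a $K$ as a neighbourhood, (ii)
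follows. From now on we discard the connected components of $Y$ which
miss $N_0$.

{\it The foliation $\F$.} Let $\omega$ be the pull-back to $Y$ of the
contact form $\sum\xi_j\,dz_j$ of $PT^*X$; it is defined locally, up to
a unit. Near $N_0$ it equals $d(h\circ\pi)$ times a unit. By the
identity principle, on every component of $Y$ we have
$\omega\not\equiv0$ and $\omega\wedge d\omega\equiv0$. So $\omega$, with
its divisorial zeros divided out, defines a singular foliation $\F$.
Likewise $\pi$ is biholomorphic near a generic point of $Y$, so
$\widetilde M$ has empty interior.

{\it The hypersurface $N$.} Let $E$ be the set of those
$y\in\widetilde M$ for which either $\omega(y)=0$ or the germ of the leaf
through $y$ lies in $\widetilde M$. In a chart, write
$\widetilde M=\{g=0\}$ and $\omega=\sum a_j\,dy_j$. Consider the vector
fields $a_j\partial_k-a_k\partial_j$ and their conjugates. They vanish
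where $\omega$ does, and elsewhere they span the complexified tangent
spaces of the leaves. Since $g$ is real analytic, $E$ is given by the
equations
$$v_1\cdots v_r\,g=0,\qquad r\ge0,$$
with the $v_i$ among these fields. By (c), $E$ is real analytic, and it
contains $N_0$.

Using (c) again, let $N$ be the smallest real analytic subset of $Y$
containing $N_0$. From $N_0\subset N\subset E\subset\widetilde M$ we see
that $N_0$ is open in $N$ and that $\dim N=2n-1$. Suppose
$N=N'\cup N''$, with $N',N''$ real analytic and $\dim N''<2n-1$. Then
$N'$ contains a dense part of $N_0$, so $N'=N$. Thus $N$ has no component
of lower dimension, and it is a real analytic hypersurface.

Finally, take $y\in N_{reg}$ with $\omega(y)\ne0$, and a small flow box
of $\F$ around $y$. Since $N\subset E$, every plaque meeting $N$ lies in
$\widetilde M$. If the plaque through $y$ were transverse to $N$ at $y$,
these plaques would fill a neighbourhood of $y$, whereas $\widetilde M$
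has empty interior. Hence $\ker\omega=T^{\C}N_{reg}$ on
$N_{reg}\cap\{\omega\ne0\}$, which is dense in $N_{reg}$. So $N$ is
Levi-flat and $\F$ extends its Levi foliation.
\end{proof}

\begin{remark}{\rm
The set $W$ constructed below is, over $U$, a finite union of irreducible
analytic sets, each containing some $\Gamma_x$. Each of them is therefore
generically finite over the base, and the contact form is integrable on
it. Since $W$ is closed in $PT^*U$, it is a singular web in the sense of
\cite[\S 3]{S-S}: an implicit differential equation which is algebraic
in the derivatives.}
\end{remark}

\section{Slicing the complexification}

We need three standard facts about holomorphic maps of complex analytic
sets \cite[Ch. V]{Loj}. The image of a proper map is analytic (Remmert).
The local dimension of the fibres is upper semicontinuous. If a map from
$A'$ onto an analytic set $W$ has all its fibres of dimension at least
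$d$, then $\dim A'\ge\dim W+d$.

\begin{lemma}\label{count}
Let $\Phi$ be a holomorphic map of generic rank $n$ from an irreducible
analytic set $A$ to a complex manifold. Let $B\subset A$ be a closed
analytic subset such that $\Phi|_B$ is proper and $\dim\Phi(B)\ge n$.
Then $\Phi(A)=\Phi(B)$, and this is an irreducible analytic set of
dimension $n$.
\end{lemma}

\begin{proof}
The set $W=\Phi(B)$ is analytic. By semicontinuity, every nonempty fibre
of $\Phi$ has dimension at least $\dim A-n$. Therefore
$$\dim\Phi^{-1}(W)\ \ge\ \dim W+\dim A-n\ \ge\ \dim A .$$
This forces $\dim W=n$ and, since $A$ is irreducible, $\Phi^{-1}(W)=A$.
As the image of $A$, the set $W$ is irreducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{web}]
We may work near $0\in M\subset\C^n$. Write $M=\{f(z,\bar z)=0\}$, with
$f(z,w)\not\equiv0$ holomorphic near the origin of $\C^n\times\C^n$. For
$x\in M_{reg}$ near $0$, let $H_x$ be the germ at $(x,\bar x)$ of the
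smooth complex hypersurface
$$h(z)=\overline{h(\bar w)} .$$
It is invariant under the antiholomorphic involution
$\tau(z,w)=(\bar w,\bar z)$. The function $f$ vanishes on the fixed
points of $\tau$ in $H_x$, which form a maximal totally real
submanifold, and hence on all of $H_x$.

So one of the finitely many irreducible factors of the germ $f$ vanishes
on $H_x$. It is enough to fix one factor $\rho$, and to find a $W$
containing $\Gamma_x$ for those $x$ near $0$ with
$H_x\subset\{\rho=0\}$; only such $x$ are considered below. We may assume
that they accumulate at $0$. Then the irreducible germs $\{\rho=0\}$ and
$\tau\{\rho=0\}$ meet in dimension $2n-1$, so they are equal. In
particular
\begin{equation}\label{sym}
\rho(0,\cdot)\equiv0\quad\Longrightarrow\quad\rho(\cdot,0)\equiv0 .
\end{equation}

{\it The slice.} Take small balls $U,V$ around $0$ with $\rho$
holomorphic and reduced on $U\times V$. Define a compact set
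$\Delta\subset V$ as follows.
\begin{itemize}
\item If $\rho(0,\cdot)\equiv0$, let $\Delta=\{0\}$.
\item Otherwise, let $\Delta$ be a closed disc centred at $0$ in a
complex line, on which $\rho(0,\cdot)$ vanishes only at $0$. Shrink $U$
so that $\rho$ has no zero on $U\times\partial\Delta$.
\end{itemize}
For every $z$ close to $0$, the function $\rho(z,\cdot)$ has a zero in
$\Delta$ close to $0$. This holds by \eqref{sym} in the first case and by
Hurwitz's theorem in the second.

Let $A$ be the irreducible component of $\{\rho=0\}\subset U\times V$
through the origin. It agrees with $\{\rho=0\}$ near the origin, because
the germ $\rho$ is irreducible. So $A$ contains $H_x$ for $x$ near $0$,
and $A\cap(U\times\Delta)$ is a closed analytic subset of $A$ whose
projection to $U$ contains a neighbourhood of $0$.

{\it The Gauss map.} Near a generic point of $H_x$, the reduced function
$\rho$ is a unit times $h(z)-\overline{h(\bar w)}$. At such a point
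\begin{equation}\label{gauss}
[\partial_z\rho(z,w)]=[dh(z)]\in\C P^{n-1}.
\end{equation}
In particular $[\partial_z\rho]$ is a well-defined meromorphic map on
$A$. The closure $\widehat A\subset A\times\C P^{n-1}$ of its graph is an
irreducible analytic set of dimension $2n-1$, which projects onto $A$.
Put
$$\Phi:\widehat A\to U\times\C P^{n-1}=PT^*U,\qquad
\Phi(z,w,\xi)=(z,\xi).$$
By \eqref{gauss}, $\widehat A$ contains the smooth germ
$\{(z,w,[dh(z)]):(z,w)\in H_x\}$, which has dimension $2n-1$ and which
$\Phi$ maps submersively onto $\Gamma_x$. Hence $\Phi$ has generic rank
$n$, and $\Phi(\widehat A)$ contains $\Gamma_x$ for $x$ near $0$.

Now let $B=\widehat A\cap\{w\in\Delta\}$. Since $\Delta$ is compact,
$\Phi|_B$ is proper. The projection of $\Phi(B)$ to $U$ contains a
neighbourhood of $0$, so $\dim\Phi(B)\ge n$. By Lemma \ref{count},
$W=\Phi(B)=\Phi(\widehat A)$ is an irreducible analytic subset of
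$PT^*U$ of dimension $n$, and it contains the required germs $\Gamma_x$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}{\rm
For the dicritical cone $\{\operatorname{Im}(z_1\bar z_2)=0\}$ we have
$\rho=z_1w_2-z_2w_1$ and $\Delta=\{0\}$. The Gauss map $[w_2:-w_1]$ is
undefined at every point of the slice, which is why the graph has to be
closed before it is sliced. One finds
$\widehat A=\{\xi\cdot z=\xi\cdot w=0\}$. Setting $w=0$ gives
$W=\{\xi\cdot z=0\}$, the blow-up of $\C^2$ at the origin.}
\end{example}

In \cite{Bru}, Theorem \ref{main} is derived from a statement about
Levi-flat subsets of any codimension. We did not need it, but it too
follows quickly from Lemma \ref{count}.

\begin{theorem}[\cite{Bru}]
Let $S$ be a real analytic subset of dimension $2n-1$ in a complex
manifold, with $S_{reg}$ foliated by complex submanifolds of dimension
$n-1$. Then, near each point of $\overline{S_{reg}}$, the set $S_{reg}$
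lies in a complex analytic set of dimension $n$.
\end{theorem}

\begin{proof}
Work near $0\in\C^m$. Near $x\in S_{reg}$, the set $S$ has the form
\eqref{cartan} inside an $n$-dimensional complex submanifold $Y_x$
\cite[\S 1.8]{BER}. Define $H_x$ as before, with $z,\bar w\in Y_x$. It
has dimension $2n-1$, and $\Phi(z,w)=z$ has rank $n$ on it. The
complexification of the germ $(S,0)$ has dimension $2n-1$
\cite[Ch. V]{Nar} and contains $H_x$ for $x$ near $0$. As before, it
suffices to treat one irreducible component $A$ of it which contains
$H_x$ for $x$ arbitrarily close to $0$, and then $\tau(A)=A$.

The germs $A\cap\{w=0\}$ and $A\cap\{z=0\}$ thus have the same dimension.
If it is at least $n$, put $L=\{0\}$. Otherwise choose a linear subspace
$L\subset\C^m$ of codimension $n-1$ such that the origin is isolated in
$A\cap(\{0\}\times L)$. In both cases the germ $B=A\cap(\C^m\times L)$
has dimension at least $n$ and meets $\{z=0\}$ only at the origin. So
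$\Phi:B\to U$ is finite and proper in a suitable small product
$U\times V$. Replace $A$ by its irreducible component through the origin
in $U\times V$, and $B$ by $B\cap A$. By Lemma \ref{count}, $\Phi(A)$ is
analytic of dimension $n$, and it contains every $x$ with $H_x\subset A$.
\end{proof}

\end{document}
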